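\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,lmodern,enumerate}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcN}{\mathcal N}
\newcommand{\SH}{\check{SH}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Periodic Reeb flows and Floer homology on the cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Uebele's theorem that the Rabinowitz--Floer homology of a contact manifold with periodic Reeb flow is, under an index condition, a free $\ZZ_2[s,s^{-1}]$-module of finite rank, where $s$ acts by the pair-of-pants product. We use a class of Floer data that is invariant under gauge transformations by the Reeb flow. Periodicity and its relation to the product then hold on the chain level. The analysis reduces to one compactness statement, which we derive from a H\"older estimate on the cone over the contact manifold. The proof works under a weaker index condition than the original one.
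\end{abstract}

\section{Introduction}

The $\bigvee$-shaped symplectic homology $\SH_*$ of \cite{CFO} is isomorphic to Rabinowitz--Floer homology, and the pair-of-pants product makes it a commutative ring with unit \cite{CO}. This ring is rarely computable. One of the few general results on it is due to Uebele \cite{Ueb}, who adapted the work of Seidel \cite{Sei} and Ritter \cite{Rit} on Hamiltonian loops to periodic Reeb flows. The purpose of this note is to give a simpler proof of his theorem.

Throughout, $(\Sigma,\alpha)$ is a closed, simply-connected contact manifold of dimension $2n-1$ with $c_1(\ker\alpha)=0$, whose Reeb flow $\phi_t$ satisfies $\phi_1=\id$. Coefficients are in $\ZZ_2$. On the symplectization $M=\RR_+\times\Sigma$ we have the Hamiltonian loop
\[
 g_t(r,x)=(r,\phi_t(x)),\qquad t\in S^1=\RR/\ZZ,
\]
whose Maslov index is denoted by $I(g)$. A closed Reeb orbit $c$ of period $T$ lies in the Morse--Bott manifold $\mcN_T=\operatorname{Fix}(\phi_T)$. We write
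\[
 \mu(c)=\mu_{\mathrm{RS}}(c)-\tfrac12(\dim\mcN_T-1)
\]
for the lowest Conley--Zehnder index that this family produces under perturbation. Here $\mu_{\mathrm{RS}}$ is the Robbin--Salamon index.

\begin{thm}\label{thm_main}
Assume that
\begin{equation}\label{eq_index}
 \mu(c)>3-n\qquad\text{for every closed Reeb orbit }c.
\end{equation}
Then the ring $\SH_*(\Sigma)$ can be defined in $M$, without a filling, and the following hold.
\begin{enumerate}[(i)]
 \item The assignment $\gamma(t)\mapsto g_t(\gamma(t))$ induces an isomorphism $S_g\colon\SH_*(\Sigma)\to\SH_{*+2I(g)}(\Sigma)$.
 \item The class $s=S_g(1)$ is invertible, and $S_g^k(x)=s^k\cdot x$ for all $k\in\ZZ$ and $x\in\SH_*(\Sigma)$.
 \item We have $I(g)>0$, and $\SH_*(\Sigma)$ is a free $\ZZ_2[s,s^{-1}]$-module of rank at most $\dim_{\ZZ_2}\SH^{[0,1)}(\Sigma)<\infty$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem~1.2]{Ueb}. The hypothesis there is $\mu_{CZ}(c)>3$, which implies \eqref{eq_index} whether $\mu_{CZ}$ is read as $\mu$ or as $\mu_{\mathrm{RS}}$, because $\mu\geq\mu_{\mathrm{RS}}-(n-1)$. That theorem also has a clause about Laurent series for $I(g)=0$. By (iii), this case never occurs under its hypothesis.

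The original proof uses Hamiltonians that are constant near $r=0$, a property which $g$ destroys. It first defines the differential and the product by SFT compactness, with a second index argument for disconnected limits of pairs-of-pants. It then constructs continuation maps for the transformed Hamiltonians, and returns to the original class by a cutoff and neck-stretching. Finally, it proves homotopy invariance of $S_g$ in order to reach the product formula. We replace these steps by two observations.
\begin{itemize}
 \item If Hamiltonians may be \emph{affine} in $r$ near $r=0$, then circle-valued functions on the domain act on Floer data by gauge transformations. One such function on the cylinder gives (i), and one on the pair-of-pants gives (ii). No cutoff or homotopy of loops is needed.
 \item In the symplectic metric, the negative end of $M$ is the tip of a cone, and Floer curves are uniformly H\"older continuous up to this tip. So the Arzel\`a--Ascoli theorem takes the place of SFT compactness. A limit curve meets the tip in isolated points, so there are no lower levels and no disconnected limits to consider.
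\end{itemize}
We use no result of \cite{Ueb} in the proof. We take for granted ordinary Floer theory for curves in a compact subset of an exact symplectic manifold, as well as the asymptotics and Fredholm theory of punctured curves, which are recalled in Section~\ref{sec_compact}.

Several ingredients have well-known sources. The map $S_g$ and the product formula go back to \cite{Sei}. Ritter \cite{Rit} lets $g$ change the slope at the positive end, and we do the same at the negative end. Gauge transformations of Hamiltonian connections are standard \cite[Chapter~8]{MS}. Deducing H\"older bounds from an isoperimetric inequality is Morrey's method, familiar from removal of singularities \cite[Section~4.5]{MS}. The exclusion of negative punctures by their index comes from \cite{BO,CFO}, see also \cite[Section~9.5]{CO}, and McLean \cite{McL} relates the same index to the geometry of isolated singularities. Among later works, \cite{BK} adapts Uebele's method to wrapped Floer homology, and \cite{BKK} obtains the Laurent module structure for prequantization bundles from a split Floer complex. Gathercole and Simeonov \cite{GS} prove periodicity for many Liouville domains that violate \eqref{eq_index}, by showing that multiplication by a principal orbit cocycle is a filtered quasi-isomorphism. Their theorem concerns fillings, and we do not recover it.

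Section~\ref{sec_setup} introduces the Floer data. Section~\ref{sec_proof} proves Theorem~\ref{thm_main}. Section~\ref{sec_comparison}, which the proof does not depend on, compares our constructions with those that use a cutoff or a filling.

\section{Floer data and products on the symplectization}\label{sec_setup}

\subsection{Conventions and grading}

Let $\lambda=r\alpha$ and $\omega=d\lambda$, and let $R$ be the Reeb vector field. We set $\omega(\cdot,X_H)=dH$, so that $X_{h(r)}=h'(r)R$, and $\mcA_H(\gamma)=\int\gamma^*\lambda-\int H_t(\gamma(t))\,dt$. Averaging a metric over the Reeb flow gives an invariant, $d\alpha$-compatible complex structure on $\ker\alpha$. We extend it to $\hat J$ on $M$ by $\hat J(r\partial_r)=R$. Then $\hat J$ is invariant under $g_t$ and under rescaling of $r$.

All indices are taken with respect to a trivialization of $\det_\CC TM$, which is unique up to homotopy. In particular, $I(g)$ is the degree of $t\mapsto\det_\CC dg_t(p)$ for any $p\in M$.

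\begin{lem}\label{lem_index}
Condition \eqref{eq_index} implies that $\mu(c)+n-3\geq2$ for all $c$, and that $I(g)\geq2$.
\end{lem}

\begin{proof}
The linearized flow on $\ker\alpha$ along $c$ is a path in $U(n-1)$. Up to conjugation and homotopy with fixed endpoints, it is diagonal with entries $e^{2\pi i a_lt}$, $0\leq t\leq1$. Hence $\mu(c)=\sum_{l=1}^{n-1}(2\lceil a_l\rceil-1)$, and the positive integer $\mu(c)+n-3$ is even. If $c$ has period one, the $a_l$ are integers with sum $I(g)$, so $\mu(c)+n-3=2I(g)-2$.
\end{proof}

\subsection{Floer data}

Fix a number $A>0$. A Hamiltonian $H\colon S^1\times M\to\RR$ is called \emph{admissible} if
\begin{itemize}
 \item near each end of $M$, it is a time-independent affine function of $r$;
 \item its limit $H(o)$ as $r\to0$ satisfies $H(o)>A$;
 \item all its $1$-periodic orbits of action at least $-A$ are nondegenerate.
\end{itemize}
We call these orbits \emph{generators}. They avoid the affine regions, so there are finitely many of them. The slope at $r=0$ is arbitrary. Any orbits near $r=0$ have action $-H(o)<-A$.

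Let $(S,j)$ be a sphere with one negative puncture (the output, labelled $0$) and $m\geq0$ positive punctures (the inputs). Fix finitely many disjoint cylinders in $S$ with conformal coordinates $(\tau,t)$. These are the ends and, on a glued surface, the necks. The surface $\RR\times S^1$ counts as a single cylinder.

\begin{defn}
A \emph{Floer datum} consists of a one-form $K$ on $S$ with values in $C^\infty(M)$ and a family $(J_z)_{z\in S}$ of compatible almost complex structures, subject to the following conditions.
\begin{enumerate}[(F1)]
 \item On the cylinders, $K=H_{\tau,t}\,dt$. Far out on the $i$-th end, $(K,J)=(H_i\,dt,J_i)$ is independent of $\tau$, with $H_i$ admissible. Off the cylinders, $K$ takes values in functions of $r$.
 \item Near each end of $M$, uniformly in $z$, we have $J=\hat J$ and $K=r\sigma+\sigma'$ for some one-forms $\sigma,\sigma'$ on $S$.
 \item The exterior derivative in the direction of $S$ satisfies $d_SK\leq0$.
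\end{enumerate}
\end{defn}

These conditions are convex in $K$. We study solutions $u\colon S\to M$ of
\begin{equation}\label{eq_floer}
 (du-X_K)^{0,1}=0
\end{equation}
that converge to generators $\gamma_0,\dots,\gamma_m$ with $\sum_{i\geq0}|\mcA_{H_i}(\gamma_i)|\leq A$. Their Fredholm index is
\[
 \ind=\sum_{i\geq1}\mu_{CZ}(\gamma_i)-\mu_{CZ}(\gamma_0)+n(1-m).
\]
By (F1), the two local components of $K$ Poisson commute, so the curvature of $K$ is $d_SK$. Thus (F3) and Stokes' theorem give
\begin{equation}\label{eq_energy}
 0\leq E(u)=\frac12\int_S|du-X_K|^2\leq\sum_{i\geq1}\mcA_{H_i}(\gamma_i)-\mcA_{H_0}(\gamma_0)\leq A.
\end{equation}
Cut $S$ along a circle $\{\tau\}\times S^1$ in an end or neck, and apply the same computation to the part that contains the output. This gives
\begin{equation}\label{eq_loops}
 \mcA_{H_\tau}(u(\tau,\cdot))\geq-A.
\end{equation}
In the regions of (F2), applying $d\log r$ to \eqref{eq_floer} shows that $\psi=\log r\circ u$ satisfies
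\begin{equation}\label{eq_laplace}
 -d\psi\circ j=u^*\alpha-\sigma,\qquad \Delta\psi\,d\tau\wedge dt=u^*d\alpha-d\sigma\geq-d\sigma.
\end{equation}
At the positive end of $M$, (F3) forces $d\sigma\leq0$. So the maximum principle bounds $r\circ u$ from above, uniformly in $u$. The lower bound is the subject of Section~\ref{sec_compact}.

\subsection{The ring $\SH_*(\Sigma)$}\label{sec_ring}

Given the lower bound, the definitions are the usual ones \cite{CFO,CO}. Let $\mcH_A$ be the set of admissible Hamiltonians that are negative on $\{r=1\}$, ordered pointwise. Let $HF^{(a,b)}(H)$ be the Floer homology generated by the orbits with action in $(a,b)$, where $A$ is large compared to $|a|$ and $|b|$. Using monotone continuation maps, set
\begin{equation}\label{eq_limits}
 \SH^{(a,b)}_k=\varinjlim_{H\in\mcH_A}HF^{(a,b)}_k(H),\qquad
 \SH_k=\varinjlim_{b\to\infty}\varprojlim_{a\to-\infty}\SH^{(a,b)}_k,\qquad
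 \SH_*(\Sigma)=\bigoplus_k\SH_k.
\end{equation}
For integers $p<q$, we write $\SH^{[p,q)}$ for $\SH^{(p-\varepsilon,q-\varepsilon)}$, where $\varepsilon>0$ is less than all Reeb periods.

The product counts solutions with $m=2$. To obtain a datum, take a function $h(r)\geq H_1,H_2$ that is affine near both ends and negative at $r=1$, and take $H_0\geq2h$. Let $\beta$ be a closed one-form that equals $dt$ on the input ends and $2\,dt$ on the output end. Put $K=h\beta$ in the middle of $S$, and interpolate monotonically to $H_i\,dt$ on the ends. By \eqref{eq_energy}, we get maps
\begin{equation}\label{eq_product}
 HF^{(a_1,b_1)}(H_1)\otimes HF^{(a_2,b_2)}(H_2)\longrightarrow HF^{(\max\{a_1+b_2,\,a_2+b_1\},\,b_1+b_2)}(H_0),
\end{equation}
which induce the product under the limits \eqref{eq_limits}. The unit counts planes ($m=0$) with $K=\chi(\tau)(H+\epsilon)\,dt$, where $H\geq-\epsilon$ for a small $\epsilon>0$ and $\chi$ decreases from $1$ to $0$.

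A \emph{$\bigvee$-shaped} Hamiltonian is a smoothing of $\kappa|r-1|-\epsilon$ that is made constant near $r=0$ and is perturbed near $r=1$. Its orbits away from $r=1$ have action at most $-H(o)$. For large $\kappa$ outside the period spectrum and small $\epsilon$, these Hamiltonians are cofinal in every $\mcH_A$. So \eqref{eq_limits} does not depend on $A$. Moreover, all data between such Hamiltonians can be chosen with $\sigma=0$ near $r=0$. Hence our ring is the one considered in \cite{Ueb}.

\section{The action of the Reeb flow}\label{sec_proof}

\subsection{Floer curves in the cone}

Embed $\Sigma$ into the unit sphere of some $\RR^N$, and embed $M$ into $\RR^N$ by $(r,x)\mapsto\sqrt r\,x$. The closure of the image is the cone $\overline M=M\cup\{o\}$, whose tip $o$ is the origin. The Euclidean metric and $\omega(\cdot,\hat J\cdot)$ scale in the same way with $r$. So all metrics $\omega(\cdot,J_z\cdot)$ are uniformly equivalent to the Euclidean one.

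Extend $\lambda$ to a one-form on $\RR^N$ whose coefficients are homogeneous of degree one and smooth away from $o$. These coefficients are Lipschitz and vanish at $o$. Since constant forms are exact, every loop $\gamma$ in $M$ satisfies
\begin{equation}\label{eq_isop}
 \Big|\int_\gamma\lambda\Big|=\Big|\int_\gamma(\lambda-\lambda_{\gamma(0)})\Big|\leq C\operatorname{length}(\gamma)^2.
\end{equation}

\begin{lem}\label{lem_holder}
There are $C,\eta>0$ such that all solutions considered in Section~\ref{sec_setup} for a given datum satisfy $|u(z)-u(w)|\leq C\operatorname{dist}(z,w)^\eta$. Here $S$ carries a metric that is standard on the cylinders.
\end{lem}

\begin{proof}
As $r\circ u$ is bounded above, both $u$ and $X_K(u)$ are uniformly bounded. In conformal coordinates, \eqref{eq_floer} therefore reads $\partial_tu=J\partial_\tau u+O(1)$, so $|du|^2\leq C_1\,\omega(\partial_\tau u,\partial_tu)+C_2$. For coordinate discs $B_\rho$ with any centre and radius $\rho\leq\rho_0$, put $e(\rho)=\rho^2+\int_{B_\rho}|du|^2$. Stokes' theorem, \eqref{eq_isop} and the Cauchy--Schwarz inequality give
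\[
 e(\rho)\leq C_3\big(\rho^2+\operatorname{length}(u|_{\partial B_\rho})^2\big)
 \leq C_4\Big(2\rho^2+\rho\int_{\partial B_\rho}|du|^2\Big)=C_4\,\rho\,e'(\rho).
\]
We may assume $C_4\geq1$. With $2\eta=1/C_4$, the function $\rho^{-2\eta}e(\rho)$ is nondecreasing. Since $e(\rho_0)$ is bounded by \eqref{eq_energy}, we get $\int_{B_\rho}|du|^2\leq C_5\rho^{2\eta}$, and thus $\int_{B_\rho}|du|\leq C_6\rho^{1+\eta}$. By Morrey's theorem \cite[Theorem~7.19]{GT}, such a bound on all discs implies that the oscillation of $u$ on $B_\rho$ is at most $C\rho^\eta$.
\end{proof}

The same H\"older bound controls how a limit of solutions can meet the tip.

\begin{lem}\label{lem_isolated}
Let $U\subset S$ be open and connected. Let $u\colon U\to\overline M$ be H\"older continuous, and suppose that it solves \eqref{eq_floer} away from $Z=u^{-1}(o)$. If $Z\neq U$, then $Z$ is discrete. Near each point of $Z$, a change of coordinates that depends only on the datum turns $u$ into a $\hat J$-holomorphic punctured disc of finite Hofer energy.
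\end{lem}

\begin{proof}
Let $D$ be a small disc around a point of $Z$, so that (F2) applies along $u|_D$. Solve $\Delta f\,d\tau\wedge dt=d\sigma$ on $D$. Then $\sigma+df\circ j$ is closed, so it equals $d\vartheta$ for some function $\vartheta$. Define
\[
 \Psi_z(r,x)=(e^{f(z)}r,\phi_{-\vartheta(z)}(x)),\qquad v(z)=\Psi_z(u(z)).
\]
The maps $\Psi_z$ preserve $\hat J$, and
\[
 dv=d\Psi_z\big((du-R\otimes\sigma)+(r\partial_r\otimes df-R\otimes df\circ j)\big).
\]
Both summands are complex linear, so $v$ is $\hat J$-holomorphic on $D\setminus Z$.

By \eqref{eq_laplace} with $\sigma=0$, the function $\psi=\log r\circ v$ is subharmonic on $D\setminus Z$. It tends to $-\infty$ at $Z$, so it is subharmonic on all of $D$. Hence either $D\subset Z$, or $\Delta\psi$ is a locally finite positive measure. In the second case, let $w\in Z\cap D$. Since $r\circ u=|u|^2$, H\"older continuity with exponent $\eta$ gives
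\[
 \psi(z)\leq2\eta\log|z-w|+C.
\]
By Jensen's formula, the mean of $\psi$ over $\{|z-w|=\rho\}$, divided by $\log\rho$, tends to $\frac1{2\pi}\Delta\psi(\{w\})$ as $\rho\to0$. So every $w\in Z\cap D$ is an atom of mass at least $4\pi\eta$, and $Z\cap D$ is discrete. This dichotomy shows that the interior of $Z$ is closed in $U$. It is therefore empty, and $Z$ is discrete.

Now shrink $D$ so that its closure contains only one point of $Z$. Let $\chi\colon\RR\to[0,1]$ be nondecreasing, and let $c<\min_{\partial D}\psi$ be a regular value of $\psi$. The form $v^*\alpha=-d\psi\circ j$ is nonnegative on the oriented boundary of $\{\psi\leq c\}$. So Stokes' theorem gives
\[
 \int_{\{\psi\geq c\}}v^*d(\chi(\log r)\,\alpha)\leq\int_{\partial D}|v^*\alpha|.
\]
The supremum of the left-hand side over $c$ and $\chi$ is the Hofer energy.
\end{proof}

\subsection{Compactness}\label{sec_compact}

A \emph{cone solution} is a H\"older continuous map $u\colon S\to\overline M$ that converges to generators at the ends, meets $o$ in a finite set $Z$, and solves \eqref{eq_floer} on $S\setminus Z$. By Lemma~\ref{lem_isolated}, it is a Floer curve with finite-energy negative punctures at $Z$. We use two standard facts about such curves.
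\begin{enumerate}[(a)]
 \item Since $\alpha$ is Morse--Bott, a $\hat J$-holomorphic punctured disc with finite Hofer energy and $r\to0$ converges exponentially to the cylinder over a closed Reeb orbit \cite{Hof,Bou,BEHWZ}. So each $z\in Z$ determines an orbit $c_z$.
 \item For generic data, the cone solutions with given generators and given Morse--Bott families at the punctures form a manifold of dimension
 \[
  \ind-\sum_{z\in Z}(\mu(c_z)+n-3).
 \]
 Here the punctures move in $S$ and the orbits $c_z$ move in their families. In a generic one-parameter family of data, the dimension is larger by one. See \cite{Bou} for the index formula, \cite{FHS} for transversality, and \cite[Section~5.2]{BO} for punctured Floer curves.\footnote{No multiple covers arise, because $S\setminus Z$ is connected and the data may depend on the point of $S$ (on $t$, in the translation-invariant case). Perturbations in a compact part of $M$ suffice. Indeed, the loops on the output end have action at least $-A>-H_0(o)$, so the estimate in Step~1 below shows that every cone solution meets a fixed compact set over a fixed annulus in that end.}
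\end{enumerate}
Data as in (b) are called \emph{regular}. For such data, Lemma~\ref{lem_index} shows that meeting the tip has codimension at least two.

\begin{prop}\label{prop_compact}
For regular data, consider a moduli space of solutions $u\colon S\to M$ as in Section~\ref{sec_setup}. If its virtual dimension is at most one (after dividing by $\RR$, for translation-invariant data), then all its elements lie in one compact subset of $M$. The same holds for regular one-parameter families, including those in which a neck with an admissible Hamiltonian becomes infinitely long.
\end{prop}

\begin{proof}
Suppose that $u_\nu$ is a sequence in the moduli space with $\inf r\circ u_\nu\to0$. By Lemma~\ref{lem_holder} and Arzel\`a--Ascoli, the $u_\nu$, and any of their translates along the ends, subconverge locally uniformly to H\"older maps into $\overline M$. Equicontinuity excludes bubbling. So wherever a limit avoids $o$, the convergence is smooth and the limit solves \eqref{eq_floer}. In the following, an \emph{annulus} is a set $[l-2,l+2]\times S^1$, $l\in\ZZ$, in the translation-invariant part of an end.

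\emph{Step 1: Every limit meets $o$ in a discrete set.} By Lemma~\ref{lem_isolated}, it suffices to show that the $u_\nu$ cannot converge uniformly to $o$ on a sequence of annuli. By \eqref{eq_energy}, each annulus contains a loop $u_\nu(\tau_\nu,\cdot)$ of uniformly bounded length. Since $\lambda$ vanishes at $o$, the actions of these loops would tend to $-H_i(o)<-A$. This contradicts \eqref{eq_loops}.

\emph{Step 2: Annuli of small energy stay near a generator.} If the energy on a sequence of annuli tends to zero, then the limit is independent of $\tau$. By Step~1, it misses $o$. So it is a periodic orbit, and by \eqref{eq_loops} it is a generator. Choose small disjoint neighbourhoods of the generators in the loop space of $M$. It follows that there is an $\hbar>0$ with this property: if an annulus has energy less than $\hbar$, then the loops $u_\nu(\tau,\cdot)$ with $|\tau-l|\leq1$ all lie in one of these neighbourhoods.

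\emph{Step 3: The index count.} For each $\nu$, at most $4A/\hbar$ annuli have energy $\hbar$ or more. After passing to a subsequence, these annuli and the compact core of $S$ form finitely many clusters of bounded size whose mutual distances tend to infinity. On each cylinder between or beyond the clusters, $u_\nu$ stays near a single generator. So the limits centred at the clusters are cone solutions with matching asymptotics, and their indices add up to that of $u_\nu$.

Away from the clusters, $r\circ u_\nu$ is bounded below. Hence one of these limits meets $o$. By (b) and Lemma~\ref{lem_index}, each limit has $\ind\geq2|Z|$. If its datum is translation-invariant and $Z\neq\emptyset$, then $\RR$ acts freely on it, so even $\ind\geq2|Z|+1$. Adding up, we find that the moduli space has virtual dimension at least two, a contradiction.

In a family, all constants are uniform and long necks are treated like ends. If the parameter converges, we use the parametrized version of (b) for the limit on $S$. If the neck length tends to infinity, then all limits belong to regular data. We get $\ind\geq2$, whereas the hypothesis says that $\ind\leq0$.
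\end{proof}

So the curves that define the differential, continuation maps, product and unit stay in compact subsets of $M$, and so do the curves that prove the relations between them. By \eqref{eq_loops}, they break only at generators. The usual gluing and cobordism arguments (see \cite[Section~10]{CO}) therefore apply, and Section~\ref{sec_ring} defines a commutative ring with unit.

\subsection{Gauge transformations and the product}

Let $\theta\colon S\to\RR/\ZZ$ be a smooth map that is an integer multiple of $t$ on each cylinder. Define
\[
 u^\theta(z)=g_{\theta(z)}(u(z)),\qquad
 K^\theta_z=K_z\circ g_{\theta(z)}^{-1}+(r-1)\,d\theta,\qquad
 J^\theta_z=(g_{\theta(z)})_*J_z.
\]
Where $\theta=t$, a Hamiltonian $H$ is replaced by $g_*H=H_t\circ g_t^{-1}+r-1$. The orbits of $g_*H$ are the loops $(g\gamma)(t)=g_t(\gamma(t))$, where $\gamma$ is an orbit of $H$. We have $\int(g\gamma)^*\lambda=\int\gamma^*\lambda+\int r(\gamma)\,dt$. Together with the loop property of the Conley--Zehnder index, this gives
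\begin{equation}\label{eq_shift}
 \mcA_{g_*H}(g\gamma)=\mcA_H(\gamma)+1,\qquad\mu_{CZ}(g\gamma)=\mu_{CZ}(\gamma)+2I(g).
\end{equation}
Moreover, $(g_*H)(o)=H(o)-1$, and $r-1$ vanishes on $\{r=1\}$. So $H\mapsto g_*H$ is an isomorphism of ordered sets $\mcH_{A+1}\to\mcH_A$. Since $A$ can be taken arbitrarily large, we suppress this change of $A$ from now on.

\begin{lem}\label{lem_gauge}
If $(K,J)$ is a regular Floer datum, then so is $(K^\theta,J^\theta)$, and $u\mapsto u^\theta$ is a bijection between their solutions.
\end{lem}

\begin{proof}
The maps $g_t$ preserve $r$ and $\hat J$. So (F1) is preserved, and (F2) holds with $\sigma+d\theta$ and $\sigma'-d\theta$. On the cylinders $\theta$ is independent of $\tau$, and elsewhere $K$ is $g$-invariant. As $d\theta$ is closed, it follows that $d_SK^\theta=(d_SK)\circ g_\theta^{-1}\leq0$. Finally,
\[
 du^\theta-X_{K^\theta}=dg_\theta\circ(du-X_K).
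\]
This identifies the solutions of the two equations, including cone solutions, and it conjugates their linearized operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(i)]
Apply Lemma~\ref{lem_gauge} to $S=\RR\times S^1$ and $\theta=t$. By \eqref{eq_shift}, the map $\gamma\mapsto g\gamma$ is an isomorphism of chain complexes
\[
 CF_*^{(a,b)}(H,J)\longrightarrow CF_{*+2I(g)}^{(a+1,b+1)}(g_*H,g_*J).
\]
It commutes with continuation maps by the same lemma, and it clearly commutes with changes of the action window. The limit over $H$ gives isomorphisms
\begin{equation}\label{eq_Sg}
 S_g\colon\SH_k^{(a,b)}\longrightarrow\SH_{k+2I(g)}^{(a+1,b+1)},
\end{equation}
and the limits over $a$ and $b$ give (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(ii)]
Take the pair-of-pants to be $\RR\times S^1$ with one point removed, the removed point being the second input. On a disc containing the closure of the second input end, the function $t$ has a real lift. Multiplying this lift by a cutoff function, we obtain a map $\theta$ that vanishes on the second input end and equals $t$ on the other two ends.

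By Lemma~\ref{lem_gauge}, $\theta$ turns a regular product datum for $(H_1,H_2;H_0)$ into one for $(g_*H_1,H_2;g_*H_0)$. It matches the solutions with asymptotics $(\gamma_1,\gamma_2;\gamma_0)$ with those with asymptotics $(g\gamma_1,\gamma_2;g\gamma_0)$. Thus $g(\gamma_1\cdot\gamma_2)=(g\gamma_1)\cdot\gamma_2$ on the chain level, where the first and the last window in \eqref{eq_product} are shifted by one. In the limit,
\[
 S_g(x\cdot y)=S_g(x)\cdot y.
\]
Setting $x=1$ shows that $S_g$ is multiplication by $s$. Since $S_g$ is surjective, $s$ is invertible, and (ii) follows.
\end{proof}

\subsection{The module structure}

\begin{proof}[Proof of Theorem~\ref{thm_main}(iii)]
Put $d=2I(g)$, which is positive by Lemma~\ref{lem_index}. Multiplication by $s$ maps $\SH_k$ isomorphically onto $\SH_{k+d}$. So any $\ZZ_2$-basis of $\SH_0\oplus\dots\oplus\SH_{d-1}$ is a basis of $\SH_*(\Sigma)$ over $\ZZ_2[s,s^{-1}]$.

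To bound its size, we use the exact sequences $\SH_k^{(a,b)}\to\SH_k^{(a,c)}\to\SH_k^{(b,c)}$. Together with \eqref{eq_Sg}, they give, for all integers $p<q$,
\[
 \dim\SH_k^{[p,q)}\leq\sum_{l=p}^{q-1}\dim\SH_k^{[l,l+1)}\leq\sum_{l\in\ZZ}\dim\SH_{k-ld}^{[0,1)}.
\]
A uniform bound on dimensions passes to inverse and direct limits of sequences, so the right-hand side also bounds $\dim\SH_k$. Summing over $0\leq k<d$, we see that the rank is at most $\dim\SH^{[0,1)}$.

It remains to see that this number is finite. Only finitely many of the closed manifolds $\mcN_T$ with $0\leq T<1$ are nonempty. For an unperturbed $\bigvee$-shaped Hamiltonian with a sufficiently sharp bend, the orbits with action in $(-\varepsilon,1-\varepsilon)$ form one Morse--Bott copy of each of them. Perturbing with fixed Morse functions on the $\mcN_T$ gives a cofinal family with a fixed finite number of generators in this window.
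\end{proof}

\section{Comparison with other definitions}\label{sec_comparison}

In the proof of Proposition~\ref{prop_compact}, Lemma~\ref{lem_isolated} is applied only to limits. Near the tip, the maps $u_\nu$ themselves enter only through \eqref{eq_energy}, \eqref{eq_loops}, Lemma~\ref{lem_holder} and the convergence of the actions in Step~1. Suppose that we modify a regular datum in $\{r\leq\delta\}$ in such a way that these four statements hold uniformly as $\delta\to0$. Then limits of solutions as $\delta\to0$ solve the unmodified equation, and the same proof gives a lower bound on $r$ that is independent of small $\delta$. Hence \emph{for small $\delta$, the moduli spaces of dimension at most one do not change}. In particular, such a modification of the constant homotopy induces the identity on generators.

\subsection{Cutoffs}

In \cite{Ueb}, the Hamiltonian $g_*H$, for $\bigvee$-shaped $H$, is made constant near $r=0$ before it enters the direct limit. This gives the same map $S_g$. Indeed, $g_*H=r+c$ near the tip. Replace it there by $\delta\chi(r/\delta)+c$, where $\chi$ is convex, constant near $0$, and equal to the identity on $[1,\infty)$. The new orbits have action at most $-c<-A$. The linear homotopy between the two Hamiltonians is monotone, its vector fields are uniformly bounded, and it converges uniformly to $g_*H$ as $\delta\to0$. So for small $\delta$ the two complexes agree, and the continuation map between them is the identity.

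\subsection{Fillings}

\begin{cor}
Assume \eqref{eq_index}, and let $W$ be a Liouville filling of $\Sigma$ with $c_1(W)=0$. Then $\SH_*(W)\cong\SH_*(\Sigma)$ as rings, so Theorem~\ref{thm_main} also describes $\SH_*(W)$.
\end{cor}

\begin{proof}
For large $N$, embed the completion $\widehat W$ into $\RR^N$ so that it agrees with the cone on $\{r\geq1\}$. Extend its Liouville form to a Lipschitz form on $\RR^N$, and extend $\hat J$ from $\{r\geq1\}$ compatibly over $W$. Now rescale these choices by the Liouville flow and by the dilation with factor $\sqrt\delta$, so that the filling takes the place of $\{r\leq\delta\}$. This changes neither the Lipschitz constant nor the constants comparing the metrics, and the filling shrinks to $o$ as $\delta\to0$. Data with $\sigma=0$ near the tip extend over the filling by constants. So this is a modification as above, and the complexes, continuation maps and products agree for small $\delta$. Passing from $\delta$ to $\delta/2$ is a modification of the constant homotopy. Hence these identifications are compatible with each other and pass to the limits \eqref{eq_limits}.
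\end{proof}

\begin{example}
Let $\Sigma$ be the unit cotangent bundle of the round sphere $S^n$, $n\geq3$. Here $I(g)=n-1$ and the smallest value of $\mu$ is $n-1$, so \eqref{eq_index} holds. The window $[0,1)$ contains only constant orbits, so the rank is at most $\dim H^*(\Sigma;\ZZ_2)=4$. The computation in \cite[Section~4.4.1]{Ueb} shows that this bound is attained.
\end{example}

\begin{thebibliography}{99}

\bibitem{BK} H.~Bae and M.~Kwon, \emph{A computation of the ring structure in wrapped Floer homology}, arXiv:1904.06894.

\bibitem{BKK} J.~Bae, J.~Kang and S.~Kim, \emph{Rabinowitz Floer homology for prequantization bundles and Floer Gysin sequence}, arXiv:2311.17866.

\bibitem{Bou} F.~Bourgeois, \emph{A Morse--Bott approach to contact homology}, PhD thesis, Stanford University, 2002.

\bibitem{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

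\bibitem{BO} F.~Bourgeois and A.~Oancea, \emph{An exact sequence for contact- and symplectic homology}, Invent. Math. 175 (2009), 611--680.

\bibitem{CFO} K.~Cieliebak, U.~Frauenfelder and A.~Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 43 (2010), 957--1015.

\bibitem{CO} K.~Cieliebak and A.~Oancea, \emph{Symplectic homology and the Eilenberg--Steenrod axioms}, Algebr. Geom. Topol. 18 (2018), 1953--2130.

\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem{GS} E.~Gathercole and B.~Simeonov, \emph{On the symplectic cohomology of orbifold divisor complements}, arXiv:2611.14449.

\bibitem{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Hof} H.~Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993), 515--563.

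\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{McL} M.~McLean, \emph{Reeb orbits and the minimal discrepancy of an isolated singularity}, Invent. Math. 204 (2016), 505--594.

\bibitem{Rit} A.~Ritter, \emph{Floer theory for negative line bundles via Gromov--Witten invariants}, Adv. Math. 262 (2014), 1035--1106.

\bibitem{Sei} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997), 1046--1095.

\bibitem{Ueb} P.~Uebele, \emph{Periodic Reeb flows and products in symplectic homology}, J. Symplectic Geom. 17 (2019); arXiv:1512.06208.

\end{thebibliography}

\end{document}
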